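\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Input Feedforward Passivity Is Necessary for Synchronization and Distributed Optimization Over Balanced Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Passivity and input feedforward passivity (IFP) are the standard sufficient conditions for diffusively coupled agents to agree over weight-balanced switching digraphs. This paper proves converse theorems. First, we consider any family of nonlinear agents that can rest at every output value. The disagreement energy of all balanced networks is bounded by a sum of local terms if and only if the agents are dissipative with a common supply rate built from one convex function. Passivity and IFP are the quadratic cases. Second, we consider minimal linear first-order optimization algorithms of any order and with any number of transmitted vectors. Here no bound is assumed: mere convergence on each finite balanced network of degree at most $D$ forces every agent to be IFP with index $-1/(2D)$ and a common weight. Under natural hypotheses this determines the critical coupling gain exactly. It also implies that a linear algorithm working on all balanced networks exists if and only if the local objectives are strongly convex. Finally, examples show that neither the convex function nor the size-independent bound can be dropped from the first result.
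\end{abstract}

\section{Introduction}

\IEEEPARstart{P}{assivity} allows a network to be certified one agent at a time. Passive agents reach output agreement over weight-balanced digraphs of any size and at any coupling gain \cite{chopra}; see \cite{arcak} for undirected networks. Agents that are only input feedforward passive (IFP) with an index $\nu<0$ still agree when the gain is small enough \cite{qu,proskurnikov}. These ideas entered distributed optimization through, e.g., \cite{hatanaka}. Li, Chesi and Hong \cite{lch} showed that a generalization of the algorithm in \cite{kia} consists of IFP agents. They used this to treat uniformly jointly strongly connected (UJSC) balanced digraphs whenever $2|\nu|D<1$, where $D$ is the gain times the largest degree. They also conjectured that an optimization algorithm made of passive agents is in general hard to construct, and asked whether strong convexity of the local objectives can be relaxed.

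All of these conditions are sufficient, as are recent refinements such as \cite{yue,su,lal}. They leave open whether passivity is only a proof technique or a real restriction on designs that must work on an unknown network. Necessary and sufficient passivity conditions for agreement over digraphs are listed as future work in \cite{yue}. For identical linear agents on a fixed graph, exact conditions follow by diagonalizing the Laplacian \cite{zli}, and they explain why some protocols fail in large networks \cite{tegling}. This route is closed when the agents are nonlinear or heterogeneous, or when the graph switches.

The closest earlier results are the converse passivity theorems. They show that a system which is stable against \emph{every passive environment} is itself passive, for scalar linear systems \cite{colgate} and for a class of linear input-output maps \cite{khong}. The latter paper leaves state-space and network versions open. A network is a much poorer environment: it contains only other agents of the given family, joined by memoryless nonnegative weights. Nonnegativity is also a known obstacle in the worst-case analysis of decentralized algorithms, where the existing certificates \cite{svl,colla} relax it to a spectral condition.

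This paper shows that even this environment forces passivity. First, for nonlinear agents, the energy bound delivered by passivity holds on all balanced networks if and only if the agents are dissipative with a supply rate generated by one convex function (Theorem~\ref{thm:main}). For translation-invariant families, the classical IFP inequality follows on closed motions (Corollary~\ref{cor:trans}). Second, for linear first-order algorithms with nonlinear objectives, asymptotic convergence on each finite network already implies IFP with index $-1/(2D)$ (Theorem~\ref{thm:alg}). The gain condition of \cite{lch} is therefore the true limit for a whole class of algorithms, once the exact index is used (Corollary~\ref{cor:gain}). Third, both questions of \cite{lch} are answered for linear algorithms: a convergent passive one exists under strong convexity, and without it none converges on all balanced networks (Theorem~\ref{thm:mu}).

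Several ideas are borrowed. Convexification by time shifts comes from the lossless S-procedure \cite{megretski}. Raising the dimension to build a counterexample was used for Lur'e systems in \cite{kharitenko}. The link between doubly stochastic matrices and convex functions is classical \cite{blackwell,gozlan}. What is added here is the construction of actual finite networks that realize a violation of passivity.

Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:nonlinear} treats nonlinear agents, and Section~\ref{sec:alg} treats optimization algorithms. Examples are given in Section~\ref{sec:ex}, and Section~\ref{sec:con} concludes.

\section{Preliminaries and Problem Formulation}\label{sec:pre}

\subsection{Notation}
For vectors and matrices, $\langle a,b\rangle=\tr(a^Tb)$, $\|a\|^2=\langle a,a\rangle$ and $\|a\|_P^2=\langle a,Pa\rangle$. The spectral norm is $\|\cdot\|_2$, the orthogonal group is $O(n)$, and $\succ$, $\succeq$ refer to the semidefinite order.

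\subsection{Convex Analysis}
The directional derivative of a convex $\psi:\R^m\to\R$ is written $\psi'(y;u)$. It is the decreasing limit of $D[\psi(y+u/D)-\psi(y)]$ as $D\to\infty$. Let $\Psi$ be the set of convex $1$-Lipschitz functions on $\R^m$ that vanish at $0$. It is convex, and compact for locally uniform convergence. For $0\le\mu<l$, let $\mathcal F_{\mu,l}$ be the class of $\mu$-strongly convex functions with $l$-Lipschitz gradient, in all dimensions. For $\mu=0$ this means merely convex.

\subsection{Graph Theory}
A time-varying digraph is given by bounded measurable weights $a_{ij}(t)\ge0$, $i\ne j$. It is \emph{balanced} if $\sum_ja_{ij}=\sum_ja_{ji}$ for all $i$ and $t$. It has \emph{degree at most} $D\in(0,\infty]$ if these sums never exceed $D$. The coupling gain is absorbed into the weights, so $D=\infty$ means that the gain is arbitrary.

\subsection{Passivity}
An \emph{agent} is a system
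\begin{equation}\label{agent}
\dot\xi=F(\xi,u),\quad y=H(\xi),\qquad u,y\in\R^m,
\end{equation}
where $F$ and $H$ are locally Lipschitz and the solutions with $u=0$ exist for all positive times. A \emph{motion} is a solution on an interval $[0,T]$ with a bounded measurable input. A \emph{rest state} satisfies $F(\xi,0)=0$.

A \emph{storage function} for a supply rate $s(y,u)$ is a function $S$ with values in $[0,\infty]$ such that every motion satisfies
\[
S(\xi(T))\le S(\xi(0))+\int_0^Ts(y,u)\,dt .
\]
No smoothness is required. The \emph{available storage}, which is the supremum of $-\int s\,dt$ over all motions from $\xi$, is always a storage function \cite{willems}. If $S$ is finite at a state, it is finite at all states reachable from it.

\begin{definition}
Let $P\succ0$ and $\nu\le0$. An agent is IFP$(\nu,P)$ at a rest state with output $y^*$ if every motion starting there satisfies
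\begin{equation}\label{ifp}
\int_0^T\big(\langle y-y^*,Pu\rangle-\nu\|u\|_P^2\big)\,dt\ge0 .
\end{equation}
The case $\nu=0$ is passivity.
\end{definition}

\subsection{Problem Formulation}
Let $\mathcal A$ be a family of agents with a common $m$. A \emph{$D$-network} consists of finitely many agents from $\mathcal A$, with repetitions allowed, coupled by
\begin{equation}\label{coupling}
u_i=\sum_ja_{ij}(t)(y_j-y_i)
\end{equation}
over a balanced digraph of degree at most $D$. Balance gives $\sum_iu_i=0$ and
\begin{equation}\label{energy}
\mathcal E:=\frac12\sum_{i,j}a_{ij}\|y_i-y_j\|^2=-\sum_iy_i^Tu_i .
\end{equation}
For $D<\infty$ we write throughout
\[
v=y+u/D .
\]
Then \eqref{coupling} reads $v_i=\sum_jW_{ij}y_j$, where $W$ is the doubly stochastic matrix with off-diagonal entries $a_{ij}/D$. Every doubly stochastic matrix arises in this way.

The Cauchy--Schwarz inequality gives $\sum_i\|u_i\|^2\le2D\mathcal E$. If the agents have storage functions for the supply rate $y^Tu-\nu\|u\|^2$ and $2|\nu|D<1$, summing them gives
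\begin{equation}\label{known}
(1-2|\nu|D)\int_0^T\mathcal E\,dt\le\sum_iS_i(\xi_i(0)) .
\end{equation}
This estimate is the basis of the convergence proofs in \cite{chopra,lch}. Its right-hand side involves neither the graph nor the horizon, and each agent contributes a term of its own. We ask which families admit such a bound, and what remains true if only convergence is assumed.

\section{A Converse Theorem for Nonlinear Agents}\label{sec:nonlinear}

\subsection{Convex Multipliers}
For a convex function $\psi:\R^m\to\R$, define the supply rate
\begin{equation}\label{supply}
s_\psi(y,u)=\begin{cases}
y^Tu+D[\psi(v)-\psi(y)],&D<\infty,\\
y^Tu+\psi'(y;u),&D=\infty.
\end{cases}
\end{equation}
The choice $\psi=0$ gives passivity. For $D<\infty$, the choice $\psi=c\|y\|^2/2$ gives, after division by $1+c$, the IFP supply rate with $\nu=-c/(2D(1+c))$. As $c$ runs over $[0,\infty)$, these are exactly the indices with $2|\nu|D<1$.

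\begin{assumption}\label{as:rest}
For every $a\in\R^m$, some agent in $\mathcal A$ has a rest state with output $a$.
\end{assumption}

This holds for agents that can agree on any constant. For the algorithm of \cite{lch}, the rest states are $(x,\lambda)=(a,-\alpha\nabla f(a))$.

The next lemma measures how far prescribed inputs are from being produced by a balanced graph. It is a finite form of a duality theorem in \cite{gozlan}.

\begin{lemma}\label{lem:transport}
For any $y_1,\dots,y_N,v_1,\dots,v_N\in\R^m$, there is a doubly stochastic $W$ with
\[
\sum_i\Big\|v_i-\sum_jW_{ij}y_j\Big\|\le\max_{\psi\in\Psi}\sum_i[\psi(v_i)-\psi(y_i)] .
\]
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

\subsection{Networks Over Balanced Topologies}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{as:rest} hold and let $D\in(0,\infty]$. Assign a finite number $b(\xi)\ge0$ to each rest state $\xi$ of each agent. The following are equivalent.
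\begin{enumerate}
\item[(i)] Every solution of every $D$-network that starts at rest states satisfies
\begin{equation}\label{bound}
\int_0^T\mathcal E\,dt\le\sum_ib(\xi_i(0)) .
\end{equation}
\item[(ii)] There is one convex $\psi:\R^m\to\R$ such that every agent has a storage function $S$ for $s_\psi$ with $S\le b$ at its rest states.
\end{enumerate}
In this case $\int_0^T\mathcal E\,dt\le\sum_iS_i(\xi_i(0))$ for arbitrary initial states.
\end{theorem}

\begin{proof}
Assume (ii). For $D<\infty$, Jensen's inequality gives $\sum_i\psi(v_i)\le\sum_i\psi(y_i)$. Hence $\sum_is_\psi(y_i,u_i)\le-\mathcal E$ by \eqref{energy}. Letting $D\to\infty$ gives the same inequality for $D=\infty$. Summing the storage functions proves (i) and the last statement.

Now assume (i), first with $D<\infty$. By the properties of the available storage, it suffices to find $\psi$ such that
\begin{equation}\label{goal}
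\int_0^Ts_\psi(y,u)\,dt\ge-b(\xi(0))
\end{equation}
for all motions from rest states. By continuous dependence on the input, continuous inputs suffice. Let $\Omega_r$ be the set of such motions, of all agents, with $\|y\|,\|v\|\le r$. For $\omega\in\Omega_r$ put
\[
R(\omega)=-\!\int y^Tu\,dt-b(\xi(0)),\quad
\Delta_\omega(\psi)=\!\int[\psi(v)-\psi(y)]\,dt .
\]
In Steps 1--3 we find a constant $c_r\geq0$ such that every finite list of motions in $\Omega_r$ satisfies
\begin{equation}\label{penalty}
\sum_\omega R(\omega)\le c_r\Delta,\qquad \Delta:=\max_{\psi\in\Psi}\sum_\omega\Delta_\omega(\psi) .
\end{equation}

\emph{Step 1: staggered copies.} Let $T$ be the longest duration in the list. Fix a small $\tau>0$ and a large integer $K$. For each $\omega$ and each $k=0,\dots,K-1$, take a copy of the corresponding agent. It is to wait at its rest state until time $k\tau$, then perform $\omega$, and then be disconnected. Call the copy \emph{active} while it performs $\omega$, and let $y_i,v_i$ be its prescribed signals.

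For $t\in[T,K\tau)$, the quantity $\tau\sum_i[\psi(v_i)-\psi(y_i)]$, summed over the active copies, is a Riemann sum for $\sum_\omega\Delta_\omega(\psi)$. Its error is $o(1)$ as $\tau\to0$, uniformly in $t$, $K$ and $\psi\in\Psi$. Apply Lemma~\ref{lem:transport} on a fine time grid. This gives a piecewise constant doubly stochastic $W(t)$ on the active copies such that, with $\hat y_i=\sum_jW_{ij}y_j$ and $e_i=v_i-\hat y_i$,
\begin{equation}\label{residual}
\sum_i\|e_i\|\le\frac{\Delta+o(1)}{\tau}+1,\qquad t\in[T,K\tau) .
\end{equation}
At other times take $W=I$. Then $\sum_i\|e_i\|$ is bounded independently of $K$.

\emph{Step 2: removing the residuals.} Choose $a_0,\dots,a_m$ such that every simplex with vertices within distance $1$ of them contains the ball $\{\|z\|\le r+1\}$. Let $\rho=1+\max_k\|a_k\|$. By Assumption~\ref{as:rest} there are rest states $\zeta_k$ with outputs $a_k$. Choose $\delta>0$ such that, from $\zeta_k$ and under any input bounded by $2D\rho$, the output stays at distance less than $1$ from $a_k$ for time $\delta$. These choices depend on $r$ but not on the list.

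Cut $[0,K\tau+T]$ into slots of length at most $\delta$, all but the last of length $\delta$. For each slot, let $J$ be the least positive integer that bounds $\sum_i\|e_i\|$ on it. Add $J$ new agents at each $\zeta_k$, called \emph{helpers} of type $k$. They are connected only during that slot. Helpers of one type will have identical weights, and hence a common output $\eta_k$.

Put $\epsilon_i=\min\{1,\|e_i\|\}$ and $z_i=\hat y_i+e_i/\epsilon_i$, with $z_i=\hat y_i$ if $e_i=0$. Either $z_i=v_i$ or $\|z_i-\hat y_i\|\le1$, so $\|z_i\|\le r+1$. Let $\pi_{ik}\ge0$ be the barycentric coordinates of $z_i$ with respect to $\eta_0,\dots,\eta_m$. For active copies $i,j$ and a helper $h$ of type $k$, set
\begin{gather*}
a_{ij}=D(1-\epsilon_i)W_{ij},\qquad a_{ih}=\frac DJ\epsilon_i\pi_{ik},\\
a_{hj}=\frac DJ\sum_i\epsilon_i\pi_{ik}W_{ij} .
\end{gather*}
Counting the self-loops $a_{ii}$, which have no effect, each active copy has in- and out-degree $D$. A helper has in- and out-degree $(D/J)\sum_i\epsilon_i\pi_{ik}\le D$. The input of copy $i$ is
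\[
D[(1-\epsilon_i)\hat y_i+\epsilon_iz_i-y_i]=D(v_i-y_i),
\]
exactly as prescribed.

The $\pi_{ik}$ are smooth in $\eta_0,\dots,\eta_m$. So the helpers obey a closed differential equation, locally Lipschitz in their states and driven by the prescribed signals. Their inputs are bounded by $2D\rho$. Hence the solution exists on the whole slot with $\|\eta_k-a_k\|<1$. Evaluating the weights along it gives functions of time alone. We have built a finite $D$-network, started at rest, in which all copies perform their motions.

\emph{Step 3: counting.} Apply \eqref{bound} and \eqref{energy} to this network. Each helper has $|\int y^Tu\,dt|\le2D\rho^2\delta$. Therefore $K\sum_\omega R(\omega)$ is at most $c=\max_kb(\zeta_k)+2D\rho^2\delta$ times the number of helpers. By \eqref{residual}, that number is at most
\[
(m+1)\frac{K\tau}{\delta}\Big(\frac{\Delta+o(1)}{\tau}+2\Big)
\]
plus a term independent of $K$. Divide by $K$, let $K\to\infty$, and then let $\tau\to0$. This proves \eqref{penalty} with $c_r=c(m+1)/\delta$.

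\emph{Step 4: the multiplier.} Fix finitely many motions in $\Omega_r$. Since lists may contain repetitions, \eqref{penalty} gives
\[
\max_{\psi\in\Psi}\sum_\omega w_\omega[c_r\Delta_\omega(\psi)-R(\omega)]\ge0
\]
for all rational, and hence all real, probability vectors $w$. By the minimax theorem, one $\psi\in\Psi$ satisfies $c_r\Delta_\omega(\psi)\ge R(\omega)$ for all these motions. By compactness of $\Psi$, one $\psi$ does so for all of $\Omega_r$. Thus $\psi_r=c_r\psi/D$ satisfies \eqref{goal} on $\Omega_r$.

It remains to let $r\to\infty$. From a rest state $\xi_a$ with output $a$, apply $u=-Dy$ for a time $\delta_a$ so short that $\|y-a\|\le1$. Then $v=0$ and $y^Tu\le0$. For $r\ge\|a\|+1$, \eqref{goal} shows that $\psi_r\le b(\xi_a)/(D\delta_a)$ at some point within distance $1$ of $a$. Use this at the vertices of large simplices. By convexity and $\psi_r(0)=0$, the $\psi_r$ are bounded on each ball, uniformly for large $r$. A subsequence converges locally uniformly to a convex $\psi$, which satisfies \eqref{goal} for all motions from rest.

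Finally let $D=\infty$. For every integer $n$ we have a multiplier $\psi^{(n)}$ for degree $n$, with $\psi^{(n)}(0)=0$. The supply rate \eqref{supply} is nonincreasing in the degree, so $\psi^{(n)}$ is also a multiplier for all smaller degrees. The bound of the previous paragraph, used with degree $1$, gives a locally uniform limit $\psi$. It satisfies \eqref{goal} for every finite degree, and by monotone convergence for $D=\infty$.
\end{proof}

\subsection{Discussion on the Multiplier}

\begin{remark}
Restricting (i) to UJSC networks changes nothing, because any weights on $[0,T]$ can be continued by a strongly connected graph. For $D=\infty$ and smooth $\psi$, (ii) says that all agents are passive from $u$ to $\nabla\phi(y)$, where $\phi=\frac12\|\cdot\|^2+\psi$. This change of output is thus the only possible extension of the condition in \cite{chopra}. It is a real extension, as Example~1 shows.
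\end{remark}

Replacing an objective $f$ by $f(\cdot-a)$ usually just translates the estimates of an algorithm, whether linear or not. This symmetry brings back the quadratic supply rate.

\begin{corollary}\label{cor:trans}
Let Theorem~\ref{thm:main}(i) hold with $D<\infty$. Suppose that $\mathcal A$ contains $(F,H+a)$ whenever it contains $(F,H)$. Suppose also that, for one rest state, the values of $b$ on its translates grow at most polynomially in $\|a\|$. Then there is a nonzero $P\succeq0$ such that
\[
\int_0^T\Big(y^TPu+\frac1{2D}\|u\|_P^2\Big)dt\ge0
\]
for every motion that starts at a rest state, returns to it, and has $\int u\,dt=0$.
\end{corollary}
\begin{proof}
See the Appendix.
\end{proof}

If $m=1$, or if $\mathcal A$ is also closed under orthogonal changes of $(u,y)$, averaging allows $P=I$.

\section{A Converse Theorem for Optimization Algorithms}\label{sec:alg}

\subsection{Linear First-Order Algorithms}
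The agents now minimize $\sum_if_i$ over row vectors in $\R^d$, with $f_i\in\mathcal F_{\mu,l}$. A \emph{linear algorithm} is a fixed set of matrices defining
\begin{equation}\label{alg}
\begin{aligned}
\dot\xi_i&=A\xi_i+B_0g_i+Bu_i,& x_i&=C_0\xi_i,\\
y_i&=C\xi_i+Eg_i,& g_i&=\nabla f_i(x_i),
\end{aligned}
\end{equation}
with $\xi_i\in\R^{q\times d}$, $u_i,y_i\in\R^{p\times d}$ and the coupling \eqref{coupling}. Each agent stores $q$ vectors and transmits $p$. The agents are nonlinear through $\nabla f_i$. The class contains gradient tracking and the first algorithm of \cite{lch},
\begin{equation}\label{pi}
\dot x_i=-\alpha\nabla f_i(x_i)-\lambda_i+\beta u_i,\quad\dot\lambda_i=-\gamma u_i,\quad y_i=x_i .
\end{equation}
It excludes feedthrough from $u_i$ to $y_i$, which creates an algebraic loop across the network, as in the second algorithm of \cite{lch}.

\begin{definition}\label{def:conv}
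The algorithm is \emph{$D$-convergent} if the $x_i$ converge to a common minimizer and $y_i-y_j\to0$ whenever:
\begin{enumerate}
\item the $f_i\in\mathcal F_{\mu,l}$ are any finitely many functions, in any dimension, whose sum has a minimizer;
\item the weights are continuous, balanced, of degree at most $D$, and satisfy $\inf_ta_{ij}(t)>0$ for all $i\ne j$;
\item $\sum_i\xi_i(0)=0$.
\end{enumerate}
\end{definition}

This asks for little. Only complete graphs are tested, and no rate or uniformity is required. The last condition includes the usual initialization $\sum_i\lambda_i(0)=0$.

Let $G_{xg},G_{xu},G_{yg},G_{yu}$ be the transfer functions of the linear part of \eqref{alg}. Call the algorithm \emph{reducible} if some subspace $0\ne\mathcal V\ne\R^p$ satisfies, for all large real $s$, $G_{yu}(s)\mathcal V\subset\mathcal V$ together with
\[
G_{yg}(s)\in\mathcal V\quad\text{or}\quad G_{xu}(s)\mathcal V=0 .
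\]
This means that some channel is never excited or never affects the estimates. It cannot happen for $p=1$. Call the algorithm \emph{minimal} if it is not reducible and the outputs $(C_0\xi,C\xi)$ make $A$ observable.

\begin{lemma}\label{lem:minimal}
Deleting redundant states and channels turns any $D$-convergent linear algorithm into a minimal $D$-convergent one.
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

The helpers used in Theorem~\ref{thm:main} are consumed, so they cannot sustain an oscillation forever. The next lemma replaces them by rotated copies of a single agent.

\begin{lemma}\label{lem:rot}
Let $n\ge2$ and $0<\theta<1$. There are $R_1,\dots,R_N\in O(n)$, forming pairs $\pm R$, and a continuous map $\Gamma\mapsto W(\Gamma)$ on $\{\Gamma\in\R^{n\times n}:\|\Gamma\|_2\le\theta\}$ such that $W(\Gamma)$ is doubly stochastic, its entries are at least $(1-\theta)/(2N)$, and
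\[
\sum_jW_{ij}(\Gamma)R_j=\Gamma R_i\quad\text{for all }i .
\]
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

\subsection{Convergence Implies Input Feedforward Passivity}

\begin{theorem}\label{thm:alg}
Let a minimal linear algorithm be $D$-convergent, $D\in(0,\infty]$. Then there is one $P\succ0$ such that, for every $f\in\mathcal F_{\mu,l}$, the agent \eqref{alg} is IFP$(-\frac1{2D},P)$ at each of its rest states. In particular, an algorithm that converges at every gain is passive.
\end{theorem}

\begin{proof}
Let $\mathcal F^0$ consist of those $f\in\mathcal F_{\mu,l}$ with $\nabla f(0)=0$. Suppose $\xi^*$ is a rest state for $f$, with estimate $x^*$. Then $\xi-\xi^*$ is a motion for $f(x^*+x)-\langle\nabla f(x^*),x\rangle\in\mathcal F^0$, with output $y-y^*$. So it suffices to treat $f\in\mathcal F^0$ and the rest state $0$.

Let $D<\infty$ and regard $v$ as the input, with $u=D(v-y)$. Then \eqref{ifp} becomes
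\begin{equation}\label{gain}
\int_0^T\big(\|v\|_P^2-\|y\|_P^2\big)\,dt\ge0 .
\end{equation}
We use two symmetries. Placing motions side by side gives a motion for the direct sum $f^1(x^1)+f^2(x^2)$. Multiplying a motion on the right by $R\in O(d)$ gives a motion for $f(xR^T)$. Both operations preserve $\mathcal F^0$.

\emph{Step 1: return to the origin.} Let $f\in\mathcal F_{\mu,l}$. Couple agents with objectives $f(x)$ and $f(-x)$, opposite initial states, and weights $D/2$. Their states remain opposite, so each has $v=0$. By $D$-convergence, $x\to0$ and $y\to0$ along every solution with $v=0$. If $f\in\mathcal F^0$, then also $g\to0$ and $u\to0$, and observability gives $\xi\to0$.

\emph{Step 2: separation.} A \emph{pulse} is a motion from $\xi=0$, for some $f\in\mathcal F^0$, whose input $v$ is continuous and vanishes at both ends. Associate with it the $p\times p$ matrix
\[
M=\int_0^T(yy^T-vv^T)\,dt .
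\]
We claim that the convex hull of these matrices contains no positive definite matrix.

Suppose it does. Then some combination with nonnegative integer coefficients is positive definite. Extend the pulses to a common length by $v=0$, which can only increase $M$, and take their direct sum. This gives a single pulse with $M\succ0$. Steps 3 and 4 turn it into a network that does not converge.

\emph{Step 3: a persistent violation.} By continuous dependence, there are $\delta,\epsilon>0$ such that the same input gives $M\succeq\epsilon I$ from every initial state with $\|\xi\|\le\delta$. After the pulse, keep $v=0$ until $\|\xi\|\le\delta$, and then repeat.

The states reached at the end of the pulse lie in a compact set. By Step 1, each of them later enters the open ball $\|\xi\|<\delta$. By compactness, the waiting times are bounded. We thus obtain a bounded solution on $[0,\infty)$ with $y$ and $v$ uniformly continuous. It consists of cycles of bounded length, and each cycle contributes at least $\epsilon I$. Hence some $T_1$ satisfies
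\[
\int_t^{t+T_1}(yy^T-vv^T)\,dt'\succeq2I\quad\text{for all }t\ge0 .
\]
For a large integer $K\ge2$ and $\tau=T_1/K$, define
\[
\Xi(t)=[\,\xi(t),\ \xi(t+\tau),\ \dots,\ \xi(t+(K-1)\tau)\,],
\]
and define $Y(t)$ and $V(t)$ likewise. This is a solution for the $K$-fold direct sum $\hat f$ of $f$. By uniform convergence of the Riemann sums,
\begin{equation}\label{instant}
Y(t)Y(t)^T-V(t)V(t)^T\succeq I/\tau\quad\text{for all }t\ge0 .
\end{equation}

\emph{Step 4: the network.} Since $Y$ is bounded, \eqref{instant} gives $VV^T\preceq\theta^2YY^T$ for a constant $\theta\in(0,1)$. The matrix $\Gamma(t)=Y^T(YY^T)^{-1}V$ is continuous and satisfies $Y\Gamma=V$. Moreover,
\[
\Gamma\Gamma^T\preceq\theta^2Y^T(YY^T)^{-1}Y\preceq\theta^2I .
\]
Take $R_i$ and $W$ from Lemma~\ref{lem:rot}. Give agent $i$ the objective $\hat f(xR_i^T)$, and use the weights $a_{ij}(t)=DW_{ij}(\Gamma(t))$. Since
\[
\sum_jW_{ij}\,YR_j=Y\Gamma R_i=VR_i,
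\]
the functions $\xi_i=\Xi R_i$ solve the network equations. They sum to zero, so all conditions of Definition~\ref{def:conv} hold. But the outputs of a pair $\pm R$ differ by $2YR$, which stays away from $0$ by \eqref{instant}. This contradiction proves the claim.

Separating the convex hull from the open cone of positive definite matrices gives a nonzero $P\succeq0$ with $\tr(PM)\le0$ for every pulse. The inputs of pulses are dense in $L^2$, and $y$ depends continuously on $v\in L^2$. So \eqref{gain} holds for all motions from $0$.

\emph{Step 5: $P$ is definite.} Let $\mathcal V=\ker P$, and take $d=1$ and $f=hx^2/2$ with $h\in[\mu,l]$. The transfer function from $u$ to $y$ is
\[
G_h=G_{yu}+\frac{h\,G_{yg}G_{xu}}{1-hG_{xg}} ,
\]
and that from $v$ to $y$ is $T_h=(I+DG_h)^{-1}DG_h$. By \eqref{gain}, inputs $v$ in $\mathcal V$ produce outputs in $\mathcal V$. So $T_h(s)$, and hence $DG_h=T_h(I-T_h)^{-1}$, leaves $\mathcal V$ invariant for large real $s$.

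Using two values of $h$, both $G_{yu}$ and the product $G_{yg}G_{xu}$ of a column and a row leave $\mathcal V$ invariant. Thus $G_{yg}(s)\in\mathcal V$ or $G_{xu}(s)\mathcal V=0$ for each large $s$. These functions are rational, so one alternative holds identically. Minimality and $P\ne0$ force $\mathcal V=0$.

For $D=\infty$, normalize the matrices obtained for the finite degrees to have trace one, and take a limit point $P$ as the degree grows. It satisfies \eqref{ifp} with $\nu=0$. In particular it satisfies \eqref{gain} for degree $1$, so Step 5 applies.
\end{proof}

\subsection{Discussion on the Coupling Gain and Strong Convexity}

The computation leading to \eqref{known} works with any weight $P$ and any common reference $y^*$. So Theorem~\ref{thm:alg} improves its own hypothesis. Convergence on complete graphs of degree at most $D$ implies a size-independent energy bound on \emph{all} balanced digraphs with a smaller degree bound, connected or not. The bound holds from all states reachable from rest states with a common output.

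To obtain an exact threshold we add the usual sufficiency argument, under the following hypotheses on the isolated agent.

\begin{assumption}\label{as:iso}
The estimate $x_i$ is a linear function of $y_i$. For every $f\in\mathcal F_{\mu,l}$ that has a minimizer and every $w\in L^2$, the solution of $\dot\xi=A\xi+B_0(\nabla f(C_0\xi)+w)$, $\xi(0)=0$, has $C_0\xi$ converging to a minimizer.
\end{assumption}

\begin{lemma}\label{lem:suff}
Let a minimal linear algorithm satisfy Assumption~\ref{as:iso}. Suppose that, for common $P\succ0$ and $\nu\le0$, every agent has an everywhere finite storage function for $\langle y,Pu\rangle-\nu\|u\|_P^2$. Then the algorithm is $D$-convergent for every finite $D$ with $2|\nu|D<1$.
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

Let $D^*$ be the supremum of the $D$ for which the algorithm is $D$-convergent, or $0$ if there is none. Let $\nu^*\in[-\infty,0]$ be its exact index, that is, the supremum of the $\nu$ for which all agents are IFP$(\nu,P)$ at all rest states with a common $P$.

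\begin{corollary}\label{cor:gain}
Every minimal linear algorithm has $D^*\le1/(2|\nu^*|)$. Suppose that Assumption~\ref{as:iso} holds and that each agent can reach every state from a rest state with zero output. Then
\[
D^*=\frac1{2|\nu^*|} .
\]
\end{corollary}
\begin{proof}
The inequality is Theorem~\ref{thm:alg}. Conversely, \eqref{ifp} says that the available storage vanishes at the rest state. By reachability it is finite everywhere, and Lemma~\ref{lem:suff} applies.
\end{proof}

The last theorem decides for which classes of objectives $D^*$ can be positive.

\begin{theorem}\label{thm:mu}
If $\mu>0$, then \eqref{pi} with $\alpha,\gamma>0$ and $\alpha\beta\mu>\gamma$ is passive and $\infty$-convergent. If $\mu=0$, no linear algorithm is $D$-convergent for any $D>0$.
\end{theorem}

\begin{proof}
Let $\mu>0$, and write vectors as columns. Put $c=\gamma/\beta$ and $w=-\lambda-cx$. The function $\varphi=\alpha f-\frac c2\|\cdot\|^2$ is strongly convex, so its conjugate $\varphi^*$ is finite and continuously differentiable. Equations \eqref{pi} give
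\[
\dot w=c(\nabla\varphi(x)-w),\qquad\gamma u=\dot w+c\dot x .
\]
Define $\gamma S=\frac c2\|x\|^2+\varphi^*(w)+\varphi(0)\ge0$. By monotonicity of $\nabla\varphi$,
\[
\gamma(x^Tu-\dot S)=c\,(x-\nabla\varphi^*(w))^T(\nabla\varphi(x)-w)\ge0 .
\]
The algorithm is minimal. Its isolated agent, started at zero, is a gradient flow, so Assumption~\ref{as:iso} holds. Lemma~\ref{lem:suff} applies with $\nu=0$.

Now let $\mu=0$, and suppose some linear algorithm is $D$-convergent. We may take $D<\infty$ and, by Lemma~\ref{lem:minimal}, a minimal algorithm. Let $d=1$. For $f=hx^2/2$ with $h\in\{0,l\}$, the system with input $v$ is linear. It is Hurwitz by Step 1 of the proof of Theorem~\ref{thm:alg}. Apply \eqref{gain} to a motion from zero that is continued with $v=0$ after time $t$. This gives
\begin{equation}\label{stored}
\int_0^t(\|v\|_P^2-\|y\|_P^2)\ge\int_t^\infty\|y\|_P^2\ge\kappa\|y(t)\|^2
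\end{equation}
for a constant $\kappa>0$. The last inequality holds because the kernel of the observability Gramian lies in the kernel of the output map.

Take one agent with objective $\frac l2(x-1)^2$ and $N$ agents with objective $0$. Start them all at zero and use the weights $D/(N+1)$. Every agent then has the same input $v$, namely the mean of the outputs. The $N$ flat agents have a common output $y$. The first agent has output $\tilde y+r$, where $\tilde y$ is the response to $v$ for $h=l$, and $r$ is its own response to $v=0$. By Step 1 again, $r\to0$, and the decay is exponential. Note that $r$ does not depend on $N$.

Convexity gives $(N+1)\|v\|_P^2\le N\|y\|_P^2+\|\tilde y+r\|_P^2$. Summing \eqref{stored} over the agents, we find
\begin{align*}
\kappa\big(N\|y(t)\|^2+\|\tilde y(t)\|^2\big)
&\le\int_0^t\big(\|\tilde y+r\|_P^2-\|\tilde y\|_P^2\big)\\
&\le c_1\Big(1+\sup_{[0,t]}\|\tilde y\|\Big),
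\end{align*}
with $c_1$ independent of $N$ and $t$. Hence $\tilde y$ is bounded uniformly in $N$, and $y$ and $v$ are $O(N^{-1/2})$ uniformly in time. The flat agents are stable linear systems driven by $v$, so their estimates are also $O(N^{-1/2})$. For large $N$ they cannot converge to the minimizer $1$.
\end{proof}

\begin{remark}
On a fixed undirected graph, network-independent step sizes exist for merely convex objectives \cite{nids}. That particular method can be destabilized by switching \cite{svl}. Theorem~\ref{thm:mu} shows that, in continuous time and over balanced digraphs, no amount of linear filtering or extra communication gives network independence. Without local strong convexity, the parameters must depend on the network, or the algorithm must be nonlinear or time-varying.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection*{Example 1}
Quadratic multipliers do not suffice in Theorem~\ref{thm:main}. Let $m=2$ and $\phi(y)=\frac12\|y\|^2+y_1^4$, where $y_1$ is the first coordinate. Consider the family
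\[
\dot\xi=u,\qquad\nabla\phi(y)=Q\xi,\qquad Q\succ0 .
\]
With $S=\frac12\xi^TQ\xi$ we have $\dot S=\nabla\phi(y)^Tu$. So \eqref{bound} holds for $D=\infty$.

Suppose that the family were IFP$(\nu,P)$ for some $\nu$ and $P$. Traversing closed curves slowly in both directions gives $\oint y^TP\,d\xi=0$. Then the Jacobian $P(\nabla^2\phi)^{-1}Q$ is symmetric for all $Q\succ0$, so $\nabla^2\phi(y)$ is a scalar multiple of $P$ for all $y$. This is false.

\subsection*{Example 2}
For general nonlinear agents, \eqref{bound} cannot be replaced by mere convergence. Consider the single scalar agent $\dot y=u+|u|/2$. In a network it runs linear consensus with its weights multiplied by $1/2$ or $3/2$. These weights are cut-balanced. So every network whose persistent edges, those with $\int a_{ij}\,dt=\infty$, form a strongly connected graph reaches consensus \cite{ht}.

Given any convex $\psi$, let $\phi=y^2/2+\psi$ and choose $a$ with $\phi(a+1)>\phi(a)$. Move from $a$ to $a+1$ with $u=\epsilon$, and back with $u=-\epsilon$. As $\epsilon\to0$, the supply tends to $(\frac23-2)(\phi(a+1)-\phi(a))<0$. Repeating this loop violates \eqref{goal}. By Theorem~\ref{thm:main}, no bound of the form \eqref{bound} holds.

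\subsection*{Example 3}
The continuous-time form of gradient tracking \cite{diging} has two channels:
\[
\dot x=-\alpha\,(z+\nabla f(x))+u^1,\quad\dot z=u^2,\quad y=(x,\ z+\nabla f(x)) .
\]
It is observable. The only line invariant under $G_{yu}$ is the first axis, which is not annihilated by $G_{xu}$ and does not contain $G_{yg}$. So the algorithm is minimal.

For $f=hx^2/2$ with $h>0$, the transfer function $G_h$ has a simple pole at $0$ with the nonzero nilpotent residue
\[
Z=-\frac1h\begin{bmatrix}0&1\\0&0\end{bmatrix}.
\]
IFP$(\nu,P)$ would make $PG_h-\nu P$ positive real. Then $PZ$ would be symmetric and $Z$ diagonalizable, which it is not. By Theorem~\ref{thm:alg}, for every $\alpha>0$ and $D>0$ the algorithm fails on some balanced network, even when $\mu>0$. This test involves only one agent.

\section{Conclusion}\label{sec:con}
Input feedforward passivity has been shown to be a necessary property of designs that work on all balanced digraphs. For nonlinear agents, a size-independent energy bound is equivalent to dissipativity with a convex multiplier. For minimal linear optimization algorithms, convergence alone forces the classical IFP inequality. This fixes the critical gain under the hypotheses of Corollary~\ref{cor:gain}, and shows that strong convexity cannot be relaxed within the linear class.

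Some questions remain. The networks built in Theorem~\ref{thm:alg} use time-varying weights and a large dimension, and we do not know whether a fixed dimension suffices. The results reduce the critical gain to the index of a single agent but give no general method for computing that index. Converse theorems for undirected and for unbalanced switching graphs would need different multipliers.

\section*{Appendix}

\subsection{Proof of Lemma~\ref{lem:transport}}
By the minimax theorem, the minimum of the left-hand side over $W$ equals
\[
\max_{\|p_i\|\le1}\Big[\sum_ip_i^Tv_i-\max_W\sum_{i,j}W_{ij}p_i^Ty_j\Big].
\]
Fix maximizing $p_i$. By linear programming duality, the inner maximum equals $\sum_i\alpha_i+\sum_j\beta_j$ for some numbers with $\alpha_i+\beta_j\ge p_i^Ty_j$. The function $\psi(z)=\max_i(p_i^Tz-\alpha_i)$ is convex and $1$-Lipschitz. It satisfies $\psi(v_i)\ge p_i^Tv_i-\alpha_i$ and $\psi(y_j)\le\beta_j$. Hence $\psi-\psi(0)\in\Psi$ gives the bound.\hfill$\square$

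\subsection{Proof of Corollary~\ref{cor:trans}}
Translation invariance and the given rest state imply Assumption~\ref{as:rest}. Take $\psi$ from Theorem~\ref{thm:main}, with $\psi(0)=0$.

We first bound its growth. Translate the given rest state so that its output is $a$, with $\|a\|\ge3$, and apply $u=-Dy/\|y\|$. The output stays within distance $1$ of $a$ for a time $\delta$ independent of $a$. Here $y^Tu\le0$, and convexity gives $\psi(v)\le(1-1/\|y\|)\psi(y)$. So \eqref{goal} yields $\psi\le(\|a\|+1)b/(D\delta)$ at some point within distance $1$ of $a$. By convexity, $|\psi|$ grows at most polynomially.

Let $\phi=\frac12\|\cdot\|^2+\psi$, so that $s_\psi\le D[\phi(v)-\phi(y)]$. A closed motion can be translated and repeated indefinitely. Therefore \eqref{goal} gives $\int[\phi(v+a)-\phi(y+a)]\,dt\ge0$ for all $a$. Consequently
\[
\int[\phi_\rho(v)-\phi_\rho(y)]\,dt\ge0,\quad \phi_\rho(z):=\int\phi(z+a)e^{-\|a\|/\rho}\,da .
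\]
The distributional Hessian of $\phi$ is a positive semidefinite matrix measure. Hence
\[
e^{-\|z\|/\rho}\nabla^2\phi_\rho(0)\preceq\nabla^2\phi_\rho(z)\preceq e^{\|z\|/\rho}\nabla^2\phi_\rho(0).
\]
Subtract the affine part of $\phi_\rho$ at $0$, which does not contribute because $\int u\,dt=0$. Divide by $\tr\nabla^2\phi_\rho(0)>0$. Along a sequence $\rho\to\infty$, the result converges locally uniformly to $\frac12\|z\|_P^2$, with $P\succeq0$ of trace one. Thus $\int(\|v\|_P^2-\|y\|_P^2)\,dt\ge0$, which is the claim.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:minimal}}
Suppose the algorithm is reducible through $\mathcal V$.

If $G_{yg}\in\mathcal V$, let $\mathcal X$ be the smallest $A$-invariant subspace containing $B_0$ and $B\mathcal V$. Expanding the transfer functions at infinity gives $E\in\mathcal V$ and $C\mathcal X\subset\mathcal V$. Restrict the states to $\mathcal X$ and the channels to $\mathcal V$. Network solutions of the restricted algorithm are network solutions of the original one.

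If $G_{xu}\mathcal V=0$, let $\mathcal X$ be the smallest $A$-invariant subspace containing $B\mathcal V$. Then $C_0\mathcal X=0$ and $C\mathcal X\subset\mathcal V$, so \eqref{alg} descends to $\R^q/\mathcal X$ and $\R^p/\mathcal V$. Initial states with zero sum lift to initial states with zero sum. So network solutions of the quotient are projections of original ones, with the same estimates. An unobservable subspace is removed in the same way, with $\mathcal V=0$.

Each operation preserves $D$-convergence and lowers $p+q$, so the process ends.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:rot}}
A connected compact Riemannian manifold can be partitioned into any sufficiently large number of sets of equal measure, with diameters tending to zero \cite{gigante}. Apply this to both components of $O(n)$, with the Haar probability measure $\mathsf m$. We get $N/2$ cells of measure $2/N$ and diameter at most $\epsilon$. Append their negatives to obtain $\Omega_1,\dots,\Omega_N$, which cover $O(n)$ exactly twice. Choose $R_i\in\Omega_i$, with opposite choices in opposite cells, so that $\sum_iR_i=0$.

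For $U\in O(n)$, the matrix $\Pi_{ij}=\frac N4\mathsf m(\Omega_i\cap U^{-1}\Omega_j)$ is doubly stochastic. If $\Pi_{ij}>0$, then $\|UR_i-R_j\|\le2\epsilon$. Any $\Gamma_0$ with $\|\Gamma_0\|_2\le\theta$ is $\theta$ times a convex combination of orthogonal matrices. So there is a doubly stochastic $\Pi$ such that
\[
E_i=\Gamma R_i-\theta\sum_j\Pi_{ij}R_j
\]
satisfies $\|E_i\|\le3\epsilon$ for all $\Gamma$ near $\Gamma_0$. Also $\sum_iE_i=0$.

The operator $\mathcal C(Z)=\frac1N\sum_j\langle Z,R_j\rangle R_j$ tends to its Haar average $Z/n$ as $\epsilon\to0$. Fix $\epsilon$ so small that $\mathcal C^{-1}$ has norm at most $2n$ and $6n^{3/2}\epsilon\le(1-\theta)/2$. Define
\[
W_{ij}=\theta\Pi_{ij}+\frac1N\big(1-\theta+\langle\mathcal C^{-1}E_i,R_j\rangle\big).
\]
The entries are at least $(1-\theta)/(2N)$. Rows sum to one because $\sum_jR_j=0$, and columns sum to one because $\sum_iE_i=0$. Moreover,
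\[
\sum_jW_{ij}R_j=\theta\sum_j\Pi_{ij}R_j+E_i=\Gamma R_i .
\]
This $W$ is continuous near $\Gamma_0$. All the required conditions are convex in $W$, so a partition of unity gives a global continuous map.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:suff}}
Bars denote averages over the agents. The weighted form of \eqref{known} and the lower bound on the weights give $y_i-\bar y\in L^2$. Hence $u_i\in L^2$ and $x_i-\bar x\in L^2$.

Since $\bar u=0$ and $\bar\xi(0)=0$, the average $\bar\xi$ solves the equation in Assumption~\ref{as:iso} with
\[
f=\frac1N\sum_if_i,\qquad w=\frac1N\sum_i\big(\nabla f_i(x_i)-\nabla f_i(\bar x)\big)\in L^2 .
\]
So $\bar x$ converges to a minimizer. Each $g_i$ is then the sum of a convergent signal and an $L^2$ signal. The same is true of the inputs and outputs of the observable linear system satisfied by $\xi_i-\bar\xi$. By output injection, $\xi_i-\bar\xi$ is the state of a Hurwitz system driven by such a signal, so it converges. Thus $x_i-\bar x$ converges, and so do $g_i$ and $y_i-\bar y$. Both differences lie in $L^2$, so their limits are zero.\hfill$\square$

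\end{document}
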